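\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}

\begin{document}

\title[Multiplicity mod 2 and blow-spherical equivalence]
{Multiplicity mod 2 and blow-spherical equivalence: the critical dimension is five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the multiplicity mod 2 of real analytic subsets of $\R^n$ is a blow-spherical invariant if and only if $n\le 4$. On the negative side, whenever $3\le d\le n-2$, we construct irreducible $d$-dimensional algebraic cones in $\R^n$ whose multiplicities have different parities and which are equivalent under a semialgebraic bi-Lipschitz homeomorphism of $\R^n$. The ambient examples of Fernandes, Jelonek and Sampaio start in $\R^7$ and have codimension four. On the positive side, we show that in $\R^4$ the invariance needs no ambient homeomorphism. We also prove the embedded invariance for hypersurfaces of $\R^5$ whose odd tangent link has no curve of pinch points.
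\end{abstract}

\maketitle

\section{Introduction}

Let $\beta_n\colon \Sp^{n-1}\times[0,+\infty)\to\R^n$ be given by $\beta_n(x,r)=rx$. For $X\subset\R^n$, write $X'$ for the closure of $\beta_n^{-1}(X\setminus\{0\})$. A homeomorphism of germs $\varphi\colon(X,0)\to(Y,0)$ is {\bf blow-spherical} if it lifts to a homeomorphism $X'\to Y'$. Every subanalytic bi-Lipschitz homeomorphism has this property. Denote by $m(X)$ the multiplicity at $0$ of the complexification of a real analytic germ $X$. J. E. Sampaio proposed in \cite{S22} the following real counterpart of Zariski's multiplicity question.

\begin{enumerate}[leftmargin=*]
\item[]{\bf Conjecture $A_{\R}$(BS).} Real analytic sets $X,Y\subset\R^n$ that correspond under a blow-spherical homeomorphism of $(\R^n,0)$ satisfy $m(X)\equiv m(Y)\bmod 2$.
\end{enumerate}

Extending work of J.-J. Risler \cite{R} and G. Valette \cite{V}, he proved it for curves and for surfaces in $\R^3$ \cite[Proposition 5.11 and Theorem 5.14]{S22}. He also treated non-embedded homeomorphisms between surfaces of $\R^3$, under a symmetry hypothesis \cite[Theorem 5.16]{S22}.

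Later work has concentrated on the bi-Lipschitz version. A. Fernandes, Z. Jelonek and Sampaio proved it for subanalytic arc-analytic maps in \cite{FJS22}. The closest work to ours is the recent version of \cite{FJS}, in which the same authors disprove both versions. They find three-dimensional cones of multiplicities $9$ and $12$ in $\R^6$ that are bi-Lipschitz and blow-spherical homeomorphic, and that become ambient equivalent in $\R^7$. They also report two preprints of Sampaio \cite{S26a,S26b}. The first proves the non-embedded bi-Lipschitz invariance for surfaces, and the second proves the bi-Lipschitz invariance for hypersurfaces of $\R^4$. For the ambient problem, these results do not decide the spaces $\R^5$ and $\R^6$, nor the codimensions two and three. Our first theorem does.

\begin{theorem}\label{thm:examples}
Let $3\le d\le n-2$. There are irreducible algebraic cones $X,Y\subset\R^n$ of pure dimension $d$, with $m(X)$ odd and $m(Y)$ even, and a semialgebraic, bi-Lipschitz, blow-spherical homeomorphism $\varphi\colon(\R^n,X,0)\to(\R^n,Y,0)$. For $d=3$, both cones are smooth away from the origin.
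\end{theorem}

The second theorem shows that the bounds $d\ge3$ and $n\ge5$ cannot be lowered, even for non-embedded homeomorphisms.

\begin{theorem}\label{thm:low}
Let $X$ and $Y$ be real analytic germs of dimension $d$. Assume that $d\le2$, or that $X,Y\subset\R^4$. If $(X,0)$ and $(Y,0)$ are blow-spherical homeomorphic, or bi-Lipschitz homeomorphic for the outer metric, then $m(X)\equiv m(Y)\bmod2$.
\end{theorem}

The substantial case is that of hypersurfaces of $\R^4$, where we use the characteristic submanifold and Mostow rigidity. The bi-Lipschitz statement overlaps with \cite{S26a,S26b}, which we know only through the account in \cite{FJS}. Together, the two theorems give the following.

\begin{corollary}
Conjecture $A_\R${\rm (BS)} holds in $\R^n$ if and only if $n\le4$. For $d\le n-2$, it holds for $d$-dimensional subsets of $\R^n$ if and only if $d\le2$. The same is true of its bi-Lipschitz version and of the non-embedded forms of both versions.
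\end{corollary}

If the conjecture is restricted to hypersurfaces, the first case not covered is $n=5$. There we prove the following result. The odd part $C_X'$ of the tangent link is recalled in Subsection \ref{sub:odd}, and pinch edges are defined in Subsection \ref{sub:five}.

\begin{theorem}\label{thm:five}
Let $X,Y\subset\R^5$ be real analytic hypersurfaces, and assume that $C_X'$ has no pinch edge. If there is a blow-spherical homeomorphism $\varphi\colon(\R^5,X,0)\to(\R^5,Y,0)$, then $m(X)\equiv m(Y)\bmod2$.
\end{theorem}

The hypothesis allows a singular locus of codimension one in $C_X'$. It holds, for instance, when $C_X'$ has normal crossings outside a finite set of arbitrary singular points. We have not been able to remove it, and we do not treat hypersurfaces of $\R^n$ with $n\ge6$.

The tools are collected in Section \ref{sec:prelim}. Section \ref{sec:examples} contains the proof of Theorem \ref{thm:examples}, and Section \ref{sec:inv} contains those of Theorems \ref{thm:low} and \ref{thm:five}.

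\section{Preliminaries}\label{sec:prelim}

As in \cite{S22}, analytic sets have pure dimension, which we take to be positive. Homology has coefficients in $\Z/2$, and $a$ denotes the antipodal map.

\subsection{Multiplicity and the index of an involution}\label{sub:odd}

Write $X'\cap(\Sp^{n-1}\times\{0\})=C_X\times\{0\}$, so that $C_X$ is the link of the tangent cone $C(X,0)$. Let $d=\dim X$ and triangulate the pair $(X',C_X)$. The {\bf odd part} $C_X'$ is the union of the closed $(d-1)$-simplices of $C_X$ that lie in an odd number of $d$-simplices of $X'$.

By an {\bf Euler cycle} of dimension $k$ we mean a compact polyhedron, empty or of pure dimension $k$, whose $k$-simplices add up to a cycle mod 2.

\begin{definition}
Let $T$ be a free simplicial involution of a $k$-dimensional Euler cycle $P$. Let $w\in H^1(P/T)$ be the class of the double covering. The {\bf index} of $T$ is $\iota(P,T)=\langle w^k,[P/T]\rangle\in\Z/2$.
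\end{definition}

The class $w^k$ is the mod 2 Euler class of the sum of $k$ copies of the line bundle associated with the covering. So if $h\colon P\to\R^k$ satisfies $h\circ T=-h$ and all its zeros are transverse zeros at manifold points, then
\begin{equation}\label{eq:zeros}
\iota(P,T)\equiv\tfrac12\,\#h^{-1}(0)\mod2 .
\end{equation}

The next lemma gathers known facts. For cones with smooth link, its second item appears in this form in \cite[Remark 2.6]{FJS}.

\begin{lemma}\label{lem:odd}
Let $X$ be a real analytic germ of dimension $d$.
\begin{enumerate}
\item $C_X'$ is an $a$-invariant Euler cycle of dimension $d-1$.
\item $m(X)\equiv\iota(C_X',a)\bmod2$.
\item The lift of a blow-spherical homeomorphism $(X,0)\to(Y,0)$ maps $C_X'$ onto $C_Y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is in \cite{V,FJS22}, and we recall the reason. Real analytic sets are cycles mod 2, so $C_X'$ is the boundary of the chain $X'$ near $r=0$. The image of this chain in the ordinary blowing-up is the strict transform of $X$, which is again a cycle. Hence $C_X'$ has zero image as a chain in $\RP^{n-1}$, which means that it is $a$-invariant.

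By \cite[Proposition 2.14]{S22}, $m(X)$ has the parity of the number of points of $C_X'$ that a generic projection to $\R^d$ sends into a generic half-line. This is half the number of common zeros of $d-1$ generic linear forms, so (2) follows from \eqref{eq:zeros}. Item (3) is \cite[Theorem 3.3]{S22}.
\end{proof}

\begin{lemma}\label{lem:signs}
Let $T_1,T_2$ be free involutions of a finite set $V$. There is a partition $V=V_+\sqcup V_-$ with $T_1V_+=T_2V_+=V_-$.
\end{lemma}

\begin{proof}
The union of two perfect matchings consists of even cycles, so it is bipartite.
\end{proof}

\subsection{Coloured three-manifolds}

In this subsection everything is smooth, with corners rounded when necessary. Let $\Sigma$ be a closed surface in a closed orientable $3$-manifold, with Poincar\'e dual $u$. Then $w_1(\Sigma)=u|_\Sigma$, and so
\begin{equation}\label{eq:cube}
\chi(\Sigma)\equiv u^3\mod 2 .
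\end{equation}

\begin{definition}
A {\bf coloured manifold} is a compact oriented $3$-manifold $N$ without closed components, together with a decomposition $\partial N=R_+\cup R_-$ into compact surfaces that meet along their common boundary $s$. An involution $T$ of $N$ is {\bf admissible} if it is free, preserves the orientation, and either preserves or exchanges $R_+$ and $R_-$. We set $\epsilon(T)=1$ in the first case and $\epsilon(T)=-1$ in the second.
\end{definition}

For such a $T$, a {\bf dividing surface} is the zero set $F$ of a function $f\colon N\to\R$ such that $f\circ T=\epsilon(T)f$, $R_\pm=\partial N\cap\{\pm f\ge0\}$, and $0$ is a regular value of $f$ and of $f|_{\partial N}$. We define
\[
\mu(N,T)=\chi(F/T)=\tfrac12\chi(F)\mod2 .
\]
This does not depend on $F$. Indeed, $f$ is a section of a line bundle over $N/T$. Along a generic path of such sections the zero set changes by interior Morse modifications, and each of them changes $\chi$ by $\pm2$.

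We write $|s|$ for the number of components of $s$.

\begin{lemma}\label{lem:mu}
Let $T$ be an admissible involution of $N$. Then $|s|$ is even, and the following hold.
\begin{enumerate}
\item If $N=N_0\sqcup TN_0$, then $\mu(N,T)\equiv|s\cap N_0|$.
\item Cut $N$ along a $T$-invariant system of disjoint proper discs and annuli that miss $s$. Extend the colouring over the copies of these surfaces, adding to $s$ the core of each annulus whose two boundary circles have different colours. Then $\mu$ does not change.
\item Suppose that $N$ is a solid torus and $s$ consists of $2k$ curves, each generating a subgroup of index $q\ge1$ in $\pi_1(N)$. Then $\mu(N,T)\equiv k(q+1)$.
\item Suppose that $N=S\times[-1,1]$, with $S$ connected and $\chi(S)<0$, coloured by the sign of the second coordinate. Then $\mu(N,T)\equiv\chi(S)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A dividing surface is orientable and has boundary $s$. The Euler characteristic of a compact orientable surface has the parity of its number of boundary circles. This proves the first assertion and (1).

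For (2), choose $f$ first near the cutting surfaces, so that on them it vanishes exactly along the cores mentioned. Then $F$ is cut along circles, which does not change $\chi(F)$.

For (3), note that $N/T$ is a solid torus. Suppose first that $\epsilon(T)=1$. We may take $F$ parallel to $R_+$, so $\mu=0$, and we must show that $k$ is even if $q$ is even. A $T$-invariant curve of $s$ covers a curve of odd winding number, and has the same winding number. So for even $q$ no curve of $s$ is invariant. An invariant annulus of $R_+$ would have an orientable quotient, hence invariant boundary circles. Thus $T$ permutes the $k$ annuli of $R_+$ freely, and $k$ is even.

Suppose now that $\epsilon(T)=-1$. No curve of $s$ is invariant, because its image would be one-sided in a torus. So $s/T$ consists of $k$ curves of winding number $2q$. It is dual in $\partial N/T$ to the nonzero class $w$, so $k$ is odd. Fill $N/T$ with a solid torus having these curves as meridians. We get a lens space with fundamental group of order $2q$, whose nonzero class $u\in H^1$ satisfies $u^3\equiv q$. Capping $F/T$ with $k$ discs gives a closed surface. It meets the core of the new solid torus $k$ times, so it is dual to $u$. By \eqref{eq:cube}, $\mu+k\equiv q$, as required.

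In (4), the case $\epsilon(T)=1$ is settled by taking $F$ parallel to $R_+$. If $\epsilon(T)=-1$, the image of $S\times\{1\}$ is an incompressible surface in $\partial N/T$ whose group has index two in $\pi_1(N/T)$. By \cite[Theorem 10.5]{He}, the irreducible manifold $N/T$ is then a twisted $I$-bundle with this surface as horizontal boundary. Its zero section lifts to a dividing surface homeomorphic to $S$.
\end{proof}

\begin{lemma}\label{lem:finite}
If two admissible involutions $T_1,T_2$ of a connected coloured manifold $N$ generate a finite group, then $\mu(N,T_1)=\mu(N,T_2)$.
\end{lemma}

\begin{proof}
For odd $m$, the involution $T_1(T_1T_2)^m$ is conjugate to $T_2$ in this group, so it has the same $\mu$. We may therefore assume that the order of $g=T_1T_2$ is a power of $2$. Let $G=\langle T_1,T_2\rangle$, and extend $\epsilon$ to a character of $G$.

Each element outside $\langle g\rangle$ is conjugate to $T_1$ or $T_2$, and so has no fixed point. An element of $\langle g\rangle$ with $\epsilon=-1$ generates $\langle g\rangle$. Put $\Phi={\rm Fix}(g)$ if $\epsilon(g)=-1$, and $\Phi=\emptyset$ otherwise. Then $\epsilon$ is trivial on the stabilizer of every point outside $\Phi$. At such points an $\epsilon$-equivariant function can take any value. By parametric transversality, we can thus make $0$ a regular value away from $\Phi$ by an equivariant perturbation. If $\Phi=\emptyset$, this gives a common dividing surface and we are done.

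Otherwise we may assume that $\epsilon(T_1)=-1$ and $\epsilon(T_2)=1$. Since $g$ preserves the orientation, $\Phi$ is a proper $1$-manifold, and $T_1$ and $T_2$ restrict to the same free involution of $\Phi$. An invariant component is therefore a circle $\gamma$ whose direction is preserved by $G$. So $G$ acts complex linearly on the oriented normal bundle of $\gamma$, and $g$ acts there by a scalar different from $1$. The relation $T_1gT_1=g^{-1}$ forces this scalar to be $-1$. The quotient of the normal bundle by $T_2$ is an orientable plane bundle over a circle. Hence there is a nowhere zero, $T_2$-invariant, fibrewise linear form on the normal bundle. It gives an $\epsilon$-equivariant function without critical points near $\gamma$.

The other components of $\Phi$ have a $G$-invariant tubular neighbourhood $U\sqcup U'$ with $T_1U=T_2U=U'$. Choose an $\epsilon$-equivariant function with the required boundary signs, whose zero set is regular outside the interior of $U\cup U'$ and transverse to the frontier of $U$. Perturb it inside $U$ so that its zero set becomes regular there, and transport the perturbation to $U'$ by $T_i$. This gives a dividing surface $F_i$ for $T_i$. The surfaces $F_1$ and $F_2$ agree outside $U'$, and their parts in $U'$ are diffeomorphic. Thus $\chi(F_1)=\chi(F_2)$.
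\end{proof}

\subsection{Two congruences modulo four}

We use the following facts from \cite[\S3]{KT}. A ${\rm Pin}^-$ structure on a manifold with tangent bundle $\tau$ is a spin structure on $\tau\oplus\det\tau$. On a closed surface $F$ it determines a function $\mathfrak q\colon H_1(F)\to\Z/4$ with $\mathfrak q(x+y)=\mathfrak q(x)+\mathfrak q(y)+2\,x\cdot y$. The value of $\mathfrak q$ on a simple closed curve depends only on the structure near that curve. The value $b(F)$ of $\mathfrak q$ on the dual of $w_1(F)$ is the Brown invariant reduced mod $4$. In particular, it is a ${\rm Pin}^-$ bordism invariant.

\begin{lemma}\label{lem:pin}
Let $F\to\bar F$ be a double covering of closed surfaces, with class $w$. Give $F$ the pull-back of a ${\rm Pin}^-$ structure on $\bar F$. Then
\[
b(F)\equiv\chi(F)+2\langle w^2,[\bar F]\rangle\mod4 .
\]
\end{lemma}

\begin{proof}
Represent the dual of $w_1(\bar F)$ by disjoint one-sided curves $e_1,\dots,e_r$. Then $r\equiv\chi(\bar F)\bmod 2$, and the preimage of these curves is dual to $w_1(F)$.

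If $w(e_j)=0$, the preimage of $e_j$ consists of two curves with the same odd value of $\mathfrak q$, so it contributes $2$. If $w(e_j)=1$, the preimage is parallel to a homeomorphic lift of the boundary of a M\"obius band around $e_j$. That boundary is null-homologous, so the contribution is $0$. Finally, $\sum_jw(e_j)=\langle ww_1,[\bar F]\rangle=\langle w^2,[\bar F]\rangle$.
\end{proof}

The next lemma is a version with boundary of the three-dimensional case of Stong's formula for the semicharacteristic \cite{St}.

\begin{lemma}\label{lem:semi}
Let $W$ be a compact $3$-manifold, not necessarily orientable, with a free involution $T$. Suppose that a closed surface $F$ in its interior splits $W$ into two parts $W_+$ and $W_-=TW_+$, and put $L_+=\partial W\cap W_+$. Then
\[
\chi(F)+\chi(L_+)\equiv\dim H_*(W,L_+)\mod4 .
\]
\end{lemma}

\begin{proof}
Let $H=H_*(F)$, with its intersection form, and let $K$ be the kernel of $H\to H_*(W_+,L_+)$. By Lefschetz duality, the kernel of $H\to H_*(W_+)$ is $K^\perp$. So the Mayer--Vietoris map $H\to H_*(W_+,L_+)\oplus H_*(W_-)$ has kernel $K_0=K\cap T(K^\perp)$. This is the radical of the symmetric form $x\cdot Ty$ restricted to $K$.

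This form is alternating, because $T$ acts freely on the intersection of a generic curve with its image. Hence $\dim K_0\equiv\dim K\bmod2$. The Mayer--Vietoris sequence and the sequence of the triple $(W_+,\partial W_+,L_+)$ give
\begin{align*}
\dim H_*(W,L_+)&=\dim H_*(W_+,L_+)+\dim H_*(W_-)-\dim H+2\dim K_0,\\
\dim H_*(W_+,\partial W_+)&=\dim H_*(W_+,L_+)-\dim H+2\dim K .
\end{align*}
Both $H_*(W_-)$ and $H_*(W_+,\partial W_+)$ have the dimension of $H_*(W_+)$. Therefore, modulo $4$,
\[
\dim H_*(W,L_+)\equiv2\dim H_*(W_+)\equiv2\chi(W_+)=\chi(F)+\chi(L_+).\qedhere
\]
\end{proof}

\section{Equivalent cones of codimension two}\label{sec:examples}

The link of our cones is the connected sum of four projective planes, as in \cite{FJS}. We realize two involutions of this surface, of different indices, as restrictions of the antipodal map of $\Sp^4$, in such a way that the two embedded surfaces are isotopic.

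\subsection{Two isotopic surfaces with different indices}

\begin{proposition}\label{prop:surfaces}
There are smooth, closed, connected, $a$-invariant surfaces $S_1,S_2\subset\Sp^4$ that are ambient isotopic and satisfy $\iota(S_k,a)\equiv k\bmod2$.
\end{proposition}

\begin{proof}
For $k=1,2$, let $L_k\subset\Sp^3\subset\C^2$ be the link of $k$ distinct complex lines. Then $L_1$ bounds a disc and $L_2$ bounds an annulus. A boundary connected sum with a small M\"obius band with unknotted boundary does not change the isotopy class of the boundary of a surface. Add two such bands to the disc and one to the annulus. After an isotopy, we get compact, connected, non-orientable surfaces $F_k\subset\Sp^3$ with
\[
\partial F_k=L_k,\qquad\chi(F_1)=\chi(F_2)=-1 .
\]

Let $\theta\colon\R\to\R$ be a smooth odd function equal to $\pi/2$ on $[\frac12,+\infty)$. Consider the open embedding
\[
\Theta\colon\Sp^3\times\R\to\Sp^4\subset\C^2\times\R,\qquad
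\Theta(x,t)=\frac{(e^{i\theta(t)}x,\,t)}{\sqrt{1+t^2}} .
\]
Round the corners of $F_k\times[-1,1]$ inside $\{|t|>\frac12\}$, symmetrically in $t$. Let $H_k$ be the image of the result under $\Theta$, and put $S_k=\partial H_k$.

\begin{claim}
$S_k$ is $a$-invariant and $\iota(S_k,a)\equiv k$.
\end{claim}

For $|t|\ge\frac12$ we have $-\Theta(x,t)=\Theta(x,-t)$, so this part of $S_k$ is invariant. The rest is $\Theta(L_k\times[-\frac12,\frac12])$. Since $e^{i\theta}L_k=L_k$ for every $\theta$, it equals
\[
\{(x,t)/\sqrt{1+t^2};\ x\in L_k,\ |t|\le\tfrac12\},
\]
which is also invariant. Let $\ell$ be a real linear form on $\C^2$ that vanishes identically on none of the $k$ lines. The odd map $(x,t)\mapsto(\ell(x),t)$ has exactly $2k$ zeros on $S_k$, all transverse. The claim follows from \eqref{eq:zeros}.

\begin{claim}
$H_1$ and $H_2$ are ambient isotopic.
\end{claim}

This is the usual unknotting argument for handlebodies in $4$-space; compare \cite{HK}. The surface $F_k$ is a disc with two bands, and after a slide both bands are twisted. So $H_k$ is a $3$-ball with two $1$-handles, both orientation-reversing.

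After an isotopy, the balls of $H_1$ and $H_2$ coincide, and so do the feet of corresponding handles. The complement of the ball is a simply connected $4$-manifold. Homotopic systems of arcs in a $4$-manifold are isotopic, so we may assume that the cores coincide too.

A thin handle with a given core is determined up to isotopy by a field of $2$-planes in the rank three normal bundle of the core, taken up to homotopy relative to the ends. Such a field is a path in $\RP^2$ with fixed ends, so there are two classes. They differ by a loop along which the line normal to the plane is reversed. Since $\Sp^4$ is orientable, exactly one of the two classes gives an orientation-reversing handle. Hence corresponding handles are isotopic. This proves the claim and the proposition.
\end{proof}

\subsection{Algebraic cones with a prescribed link}

We need an approximation statement in projective space; for the affine problem in all codimensions see \cite{Ba}. In codimension two there is a direct proof, modelled on the Hilbert--Burch theorem.

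\begin{lemma}\label{lem:alg}
Let $S\subset\Sp^{n-1}$ be a closed smooth $a$-invariant submanifold of codimension two. Then $S$ is equivariantly isotopic to the link of an algebraic cone $X\subset\R^n$ such that $X\setminus\{0\}$ is an analytic manifold.
\end{lemma}

\begin{proof}
Let $f_0,\dots,f_r$ generate the ideal of smooth functions on $\RP^{n-1}$ that vanish on $S/a$. We claim that the sheaf of relations among the $f_j$ is locally free of rank $r$. This is clear away from $S/a$. Near a point of $S/a$ we may assume that $f_0=x$ and $f_1=y$ are part of a coordinate system, and write $f_j=u_jx+v_jy$. A basis of the relations is then
\[
ye_0-xe_1,\qquad e_j-u_je_0-v_je_1\quad(2\le j\le r).
\]
We obtain a vector bundle $E$ of rank $r$ and a bundle map $\alpha\colon E\to\R^{r+1}$. It is injective outside $S/a$ and has corank one along $S/a$. The local basis shows that it is transverse to the manifold of maps of corank one.

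The group $\widetilde{KO}(\RP^{n-1})$ is finite cyclic and is generated by the class of the tautological line bundle $\lambda$ \cite[Theorem 7.4]{Ad}. After adding the identity of a trivial bundle to $\alpha$, we may therefore assume that $E$ is a sum of copies of $\lambda$ and of trivial line bundles. Then $\alpha$ is a matrix of functions on $\Sp^{n-1}$, each of whose columns is odd or even.

Approximate each column in the $C^1$ topology by a polynomial column of the same parity. Multiplying its terms by powers of $\|x\|^2$, make it homogeneous of positive degree. The maximal minors of the new matrix are homogeneous, and we let $X$ be their zero set. If the approximation is close enough, then along the segment between the two matrices the corank stays at most one and transversality persists. This gives the equivariant isotopy and the smoothness of $X\setminus\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
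By Proposition \ref{prop:surfaces} and Lemma \ref{lem:alg}, we may assume that $S_1$ and $S_2$ are the links of algebraic cones $X,Y\subset\R^5$. Both germs are irreducible, since $X\setminus\{0\}$ and $Y\setminus\{0\}$ are connected analytic manifolds. We have $C_X'=S_1$ and $C_Y'=S_2$. By Lemma \ref{lem:odd}, $m(X)$ is odd and $m(Y)$ is even.

Take a diffeomorphism of $\Sp^4$ carrying $S_1$ to $S_2$. Approximate it in the $C^1$ topology by a Nash diffeomorphism $\psi_0$, for instance a polynomial map divided by its norm. In a Nash tubular neighbourhood of $S_2$, the surface $\psi_0(S_1)$ is the graph of a small Nash section $\sigma$. Compose $\psi_0$ with $(x,v)\mapsto(x,v-\rho(\|v\|^2)\sigma(x))$, where $\rho$ is a fixed semialgebraic $C^1$ cut-off function equal to $1$ near $0$. The result is a semialgebraic $C^1$ diffeomorphism $\psi$ of $\Sp^4$ with $\psi(S_1)=S_2$.

The map $\varphi(rx)=r\psi(x)$ is semialgebraic and sends $X$ onto $Y$. It is bi-Lipschitz, because $\|rx-r'x'\|^2=(r-r')^2+rr'\|x-x'\|^2$ for unit vectors $x,x'$.

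For general $(n,d)$, take the products of $X$ and $Y$ with $\R^{d-3}\times\{0\}\subset\R^{n-5}$, and the map $\Psi=\varphi\times{\rm id}$. This preserves irreducibility and the multiplicities. Since $\Psi$ is positively homogeneous of degree one, it lifts to the homeomorphism $(x,r)\mapsto(\Psi(x)/\|\Psi(x)\|,\,r\|\Psi(x)\|)$. So $\Psi$ is blow-spherical.
\end{proof}

\section{Invariance of the multiplicity mod 2}\label{sec:inv}

\subsection{Curves and surfaces of any codimension}

\begin{proposition}\label{prop:graph}
If $P$ is an Euler cycle of dimension at most one, then $\iota(P,T)$ depends only on the topological type of $P$.
\end{proposition}

\begin{proof}
In dimension zero, $\iota=\frac12\#P$. In dimension one, let $T_1,T_2$ be two free involutions of $P$. Let $V$ be the finite set of non-manifold points, and split it as in Lemma \ref{lem:signs}. The components of $P\setminus V$ are circles and open arcs. Let $c$ be the number of circles, and let $e$ be the number of arcs that join $V_+$ to $V_-$.

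No open arc is invariant under a free involution. So for each $i$ there is a $T_i$-odd function that equals $\pm1$ on $V_\pm$, has one zero on each of these $e$ arcs and two zeros on each circle, and has no other zero. By \eqref{eq:zeros}, $\iota(P,T_i)\equiv e/2+c$ for both values of $i$.
\end{proof}

\subsection{Hypersurfaces of $\R^4$: the non-embedded case}

\begin{proposition}\label{prop:homotopy}
For $i=1,2$, let $M_i$ be an irreducible coloured manifold with $s=\emptyset$, and let $T_i$ be an admissible involution of $M_i$. Assume that the fundamental groups of the components of $M_i$ do not contain $\Z^2$. If some homotopy equivalence $M_1\to M_2$ matches the classes $[R_+]\in H_2(M_i)$, then $\mu(M_1,T_1)=\mu(M_2,T_2)$.
\end{proposition}

\begin{proof}
We first remove the compressing discs.

\begin{claim}
We may assume that $\partial M_i$ is incompressible and that no component of $M_i$ is a ball.
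\end{claim}

Cut $M_i/T_i$ along disjoint discs until its boundary is incompressible, and lift the discs to $M_i$. By Lemma \ref{lem:mu}(2), $\mu$ does not change. The resulting balls are exchanged in pairs and contribute $0$. Let $M_i^0$ be the union of the other pieces. These are aspherical, and their groups are the non-cyclic factors in the Grushko decompositions of the groups of $M_i$. Such factors are unique up to conjugacy. So the homotopy equivalence induces one from $M_1^0$ to $M_2^0$, compatible up to homotopy with the maps $M_i^0\to M_i$. These maps are isomorphisms on $H_2$ and preserve $[R_+]$. This proves the claim.

Let $V_i\subset M_i$ be the characteristic submanifold. We use three classical results.
\begin{itemize}[leftmargin=*]
\item $V_i$ can be isotoped to be invariant under a given finite group action \cite[Theorem 8.6]{MS}. We take it to be $T_i$-invariant.
\item The homotopy equivalence can be deformed so that it restricts to a homotopy equivalence $V_1\to V_2$ and to a homeomorphism $\overline{M_1\setminus V_1}\to\overline{M_2\setminus V_2}$ \cite[Theorem 24.2]{Jo}.
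\item In the absence of $\Z^2$, the frontier of $V_i$ consists of annuli. Each component of $V_i$ is a solid torus, or an $I$-bundle with $\chi<0$ whose vertical boundary is its frontier. Each component of $\overline{M_i\setminus V_i}$ is a solid torus, or is acylindrical relative to its frontier. By Thurston's theorem, a manifold that is acylindrical in this sense has, after removal of those annuli, a hyperbolic metric of finite volume with geodesic boundary; see \cite{Mo}.
\end{itemize}

Cut $M_i$ along the frontier of $V_i$, and colour the pieces as in Lemma \ref{lem:mu}(2). For a piece $N$ with frontier $A$, the class $[R_+]$ of $M_i$ induces a class $z_N\in H_2(N,A)$. The pieces of $M_1$ and $M_2$ correspond under homotopy equivalences of pairs that preserve these classes. The boundary of $z_N$ in $H_1(A)$ is the sum of the cores that belong to $s$. Hence corresponding pieces have the same number $|s|$. We assign a {\bf type} to each piece as follows.
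\begin{enumerate}[label=(\alph*)]
\item The type of a solid torus is the pair formed by $|s|$ and the index of the group of a frontier annulus.
\item The type of an $I$-bundle with $\chi<0$ consists of $|s|$, $\chi(N)$, and whether $z_N$ vanishes. We have $z_N\ne0$ exactly when $N$ is a product whose two horizontal sides have different colours.
\item The type of an acylindrical piece is the homeomorphism class of $(N,A)$ with its colouring, up to exchange of the colours.
\end{enumerate}
In case (c), $z_N$ determines the colouring up to exchange, because the kernel of $H_2(\partial N,A)\to H_2(N,A)$ is generated by the class of $\partial N$. So corresponding pieces have the same type in all cases. The involutions $T_i$ also preserve types.

\begin{claim}
If a piece $N$ is invariant under $T_i$, then $\mu(N,T_i)$ depends only on its type.
\end{claim}

If $\partial N$ has a single colour, the empty surface is dividing and $\mu=0$. The other cases of (a) and (b) follow from Lemma \ref{lem:mu}(3) and (4).

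In case (c), apply Thurston's theorem to the quotient, which is also acylindrical. This gives a hyperbolic metric on $N\setminus A$ for which the involution is an isometry. Consider two invariant pieces of the same type. By Mostow--Prasad rigidity, applied to their doubles, a homeomorphism between them can be replaced by an isometry that matches the components of the geodesic boundaries in the same way. The two involutions then lie in a single finite isometry group. Truncate the cusps invariantly, and take as $s$ the middle circles of the relevant horospherical annuli. Lemma \ref{lem:finite} now proves the claim.

Finally, fix a type, and suppose that each $M_i$ has $p$ pieces of this type. If none of them is invariant, for either $i$, they contribute $\frac p2|s|$ to both $\mu(M_i,T_i)$, by Lemma \ref{lem:mu}(1). Otherwise $|s|$ is even, so exchanged pairs contribute $0$. The number of invariant pieces is congruent to $p$, so the contribution on both sides is $p\mu_0$, where $\mu_0$ is the value given by the claim. Summing over the types finishes the proof.
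\end{proof}

\begin{theorem}\label{thm:cycles}
Let $P_1,P_2\subset\Sp^3$ be subanalytic $a$-invariant Euler cycles of dimension two. If $P_1$ and $P_2$ are homeomorphic, then $\iota(P_1,a)=\iota(P_2,a)$.
\end{theorem}

\begin{proof}
Fix a large integer $l$. Add $2l$ small trivial handles to each component of the set of manifold points of $P_i$, in an $a$-invariant way. This changes neither the class of $P_i/a$ in $H_2(\RP^3)$ nor the index. The topological type of the result does not depend on the position of the handles within each component. So the new cycles, still denoted by $P_i$, are homeomorphic.

For the same reason, $P_i$ is homeomorphic to a space obtained from a triangulation of the original cycle by replacing every triangle with a surface of positive genus with the same boundary. This is a graph of aspherical spaces with $\pi_1$-injective edge spaces, so $P_i$ is aspherical.

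Its fundamental groups contain no $\Z^2$. Indeed, the vertex groups are free, so such a subgroup would preserve a line in the Bass--Serre tree, and some nontrivial element would fix that line pointwise. The line passes through a vertex that corresponds to one of the surfaces. This contradicts the malnormality of the boundary subgroup in a surface of positive genus.

Since $P_i$ bounds mod 2, the components of $\Sp^3\setminus P_i$ can be coloured $+$ and $-$ so that the colour changes across each $2$-simplex. The colouring is unique up to exchange, so $a$ preserves or exchanges the colours. Let $M_i$ be an $a$-invariant regular neighbourhood of $P_i$, with the induced colouring of its boundary. Then $a$ is admissible, $s=\emptyset$, and $[R_+]=[P_i]$ in $H_2(M_i)$.

A sphere in the aspherical manifold $M_i$ is null-homologous, so it bounds a compact submanifold of $M_i$. This submanifold is a ball by Alexander's theorem. Thus $M_i$ is irreducible. A homeomorphism $P_1\to P_2$ preserves the mod 2 fundamental class, and Proposition \ref{prop:homotopy} gives $\mu(M_1,a)=\mu(M_2,a)$.

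Let $F_i$ be a dividing surface of $M_i$. Each of the cycles $F_i/a$ and $P_i/a$ is nonzero in $H_2(\RP^3)$ exactly when $a$ exchanges the colours. By \eqref{eq:cube}, $\mu(M_i,a)\equiv\chi(F_i/a)\equiv\iota(P_i,a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
The case $X=Y=\R^4$ is trivial, so let $d\le3$. By Lemma \ref{lem:odd}(2), Proposition \ref{prop:graph} and Theorem \ref{thm:cycles}, it suffices to show that $C_X'$ and $C_Y'$ are homeomorphic. In the blow-spherical case this is Lemma \ref{lem:odd}(3).

For a bi-Lipschitz homeomorphism $\varphi$ we use the rescaling argument of Sampaio \cite[Theorem 3.2]{S16}. Extend $\varphi$ to a Lipschitz map of the ambient spaces. For some sequence $t_j\to0$, the maps $\varphi_j(x)=\varphi(t_jx)/t_j$ converge locally uniformly to a map $\varphi_0$ that restricts to a bi-Lipschitz homeomorphism $C(X,0)\to C(Y,0)$.

Let $U$ be a conical neighbourhood of $C(Y,0)\setminus\{0\}$ that deformation retracts onto it. Let $Q$ be a compact neighbourhood of $C_X$ in the unit sphere with $\varphi_0(Q)\subset U$. For large $j$, the maps $\varphi_j$ and $\varphi_0$ from $Q$ to $U$ are homotopic. Moreover, the rescaled link of $X$ at radius $t_j$ is homologous to $C_X'$ in $Q$, through the chain $X'\cap\{r\le t_j\}$.

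Now $\varphi$ preserves the local fundamental class. So it takes the link of $X$ to a cycle that is homologous to the link of $Y$ in a small punctured neighbourhood of $0$ in $Y$, and this neighbourhood lies in $U$. It follows that $\varphi_0$ sends $[C_X']$ to $[C_Y']$ in $H_{d-1}(C(Y,0)\setminus\{0\})$. The associated Borel--Moore $d$-classes of the tangent cones have as supports the cones over $C_X'$ and $C_Y'$. Hence $\varphi_0$ maps one of these cones onto the other.

Compactify each cone by one point, and attach a segment at the origin to mark it. Homeomorphic polyhedra of dimension at most three are PL homeomorphic \cite{Br}. So the links of the origins are homeomorphic, and therefore so are $C_X'$ and $C_Y'$.
\end{proof}

\subsection{Hypersurfaces of $\R^5$: the embedded case}\label{sub:five}

Let $P\subset\Sp^4$ be a subanalytic $a$-invariant Euler cycle of dimension three, and choose an $a$-invariant triangulation of $(\Sp^4,P)$. An even number of tetrahedra of $P$ lie around each triangle, in a cyclic order. Take the disjoint union of the tetrahedra, and glue each face to the same face of the opposite tetrahedron in this order. We call the result the {\bf normalization} $j\colon\widetilde P\to P$. It is a $3$-manifold outside a finite set $V$ of non-manifold vertices, and $a$ lifts to a free involution $T$ of $\widetilde P$.

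The normalization depends only on the topology of the pair $(\Sp^4,P)$. Indeed, consider the points where the pair is locally homeomorphic to the product of $\R^2$ with a plane containing finitely many concurrent lines. Over these points, $\widetilde P$ is the space of sheets. The remaining points form a subcomplex of dimension at most one. The points of $\widetilde P$ over them are the local connected components of the space of sheets.

\begin{definition}
The link of an edge $e$ of $\widetilde P$ is a circle. It is mapped by $j$ to a closed curve in the $2$-sphere linking $j(e)$, and the branches of this curve cross pairwise wherever they meet. We call $e$ a {\bf pinch edge} if the number of these pairwise crossings is odd.
\end{definition}

The basic example is the product of a Whitney umbrella with a line, where the curve is a figure eight.

Let $W^\circ\subset\widetilde P\setminus V$ be the open set where $j$ is locally injective. Its complement lies in the $1$-skeleton. By Alexander's theorem, $j$ is locally flat on $W^\circ$. The orientation of $\Sp^4$ identifies the normal line bundle with $\det\tau$, so $\tau\oplus\det\tau\cong j^*\tau\Sp^4$. Hence the spin structure of $\Sp^4$ induces a ${\rm Pin}^-$ structure on $W^\circ$. Spin structures make sense for topological tangent bundles, and collars are unique up to isotopy. So this structure is preserved by orientation-preserving homeomorphisms of pairs $(\Sp^4,P)$.

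In a three-dimensional slice transverse to an edge, a meridian of the edge is the core of a radial band over the link curve. The value of $\mathfrak q$ on it is twice the number of crossings. Thus the structure extends over the edge exactly when it is not a pinch edge. Points give no further obstruction in dimension three. Therefore {\it $P$ has no pinch edge if and only if the ${\rm Pin}^-$ structure extends to $\widetilde P\setminus V$}, and the extension is then unique.

\begin{proposition}\label{prop:formula}
Assume that $P$ has no pinch edge, and choose a partition $V=V_+\sqcup TV_+$. Let $W$ be obtained from $\widetilde P$ by removing $T$-invariantly small open cones around the points of $V$. Let $L_+\subset\partial W$ be the union of the links of the points of $V_+$. Then
\[
2\,\iota(P,a)\equiv\dim H_*(W,L_+)+\chi(L_+)+b(L_+)\mod4 .
\]
\end{proposition}

\begin{proof}
Choose a generic $T$-odd function on $\widetilde P$ that equals $1$ on the cones around $V_+$. Its zero set is a closed two-sided surface $F$ in the interior of $W$, and $F\setminus W^\circ$ is finite. Put $\bar F=F/T$. Then $\iota(P,a)=\langle w^2,[\bar F]\rangle$. The surface $F$ inherits a ${\rm Pin}^-$ structure from $W$, and it is ${\rm Pin}^-$ bordant to $L_+$. So $b(F)=b(L_+)$.

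We claim that this structure is pulled back from $\bar F$. Let $\lambda$ denote the tautological bundle of $\RP^4$, and also its pull-backs. The normal bundle of $\bar F$ in $W/T$ is $\lambda$, and $\det\tau\RP^4=\lambda$. Hence, outside the image of $F\setminus W^\circ$,
\[
\tau\bar F\oplus\det\tau\bar F\oplus4\lambda\;\cong\;\tau\RP^4\oplus3\lambda .
\]
The bundles $4\lambda$ and $\tau\RP^4\oplus3\lambda$ are spin over $\RP^4$, since their total Stiefel--Whitney classes are $(1+w)^4$ and $(1+w)^8$. Spin structures on them determine one on $\tau\bar F\oplus\det\tau\bar F$. Over $\Sp^4$ spin structures are unique, so its pull-back is the structure of $F$. It extends over the finitely many missing points, because its pull-back does. This proves the claim.

By Lemma \ref{lem:pin}, $b(L_+)\equiv\chi(F)+2\iota(P,a)\bmod4$. Now apply Lemma \ref{lem:semi}. The numbers $\chi(F)$, $\chi(L_+)$ and $b(L_+)$ are all even, so their signs do not matter modulo $4$.
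\end{proof}

In particular, if $C_X'$ has only normal crossings, then $m(X)$ has the parity of $\dim H_0+\dim H_1$ of the normalization of $C_X'$.

\begin{proof}[Proof of Theorem \ref{thm:five}]
By Lemma \ref{lem:odd}(3), $\varphi$ induces a homeomorphism $(\Sp^4,C_X')\to(\Sp^4,C_Y')$. After replacing $Y$ by a mirror image if necessary, it preserves the orientation. It lifts to a homeomorphism of the normalizations that preserves the ${\rm Pin}^-$ structures. So $C_Y'$ has no pinch edge either.

Identify the two normalizations. The antipodal maps give two free involutions of $V$. By Lemma \ref{lem:signs}, we can use the same set $V_+$ for both in Proposition \ref{prop:formula}. The numbers $\dim H_*(W,L_+)$ and $\chi(L_+)$ depend only on the open manifold $\widetilde P\setminus V$ and on its set of ends $V_+$. By bordism invariance, $b(L_+)$ can be computed on any closed surface that bounds a neighbourhood of exactly these ends, so it too is the same for both. Hence $\iota(C_X',a)=\iota(C_Y',a)$, and Lemma \ref{lem:odd}(2) concludes the proof.
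\end{proof}

\end{document}
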